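\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tp}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\SI}{\mathrm{SI}}
\newcommand{\conv}{\mathrm{conv}\,}
\newcommand{\diag}{\mathrm{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title{Saturation for semi-invariants of symmetric quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $2$ is a saturation factor for the semi-invariants of every symmetric quiver, in every dimension. The same holds for any representation of a product of general linear, orthogonal and symplectic groups on a sum of spaces of two-tensors.
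\end{abstract}

\section{Introduction}
This paper extends the saturation theorem of Derksen and Weyman, \cite{DW1}, from the general linear groups to the orthogonal and symplectic groups. By that theorem, an acyclic quiver has a non-zero semi-invariant of weight $\sigma$ as soon as it has one of weight $N\sigma$ for some $N\geqslant 1$. For the other classical groups, quivers are replaced with symmetric quivers, \cite{DW2}, and the statement becomes false: a quadratic form has a discriminant, but the discriminant has no polynomial square root. The problem is then to find a saturation factor that depends neither on the quiver nor on the dimension vector. To our knowledge, not even its existence has been established. We solve this problem by showing that the spaces of semi-invariants of any symmetric quiver satisfy
$$
\SI_{N\sigma}\not=0\ \mbox{ for some }N\geqslant 1\quad\Longrightarrow\quad \SI_{2\sigma}\not=0 .
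$$
The quiver may be wild, it may have oriented cycles, and symmetric and alternating forms may occur together.

Recall that the proof in \cite{DW1} rests on the theory of general representations of quivers. A general self-dual representation need not be general among all representations, so that theory does not apply. The difficulty comes mainly from alternating forms. For instance, a general triple of skew-symmetric $3\times 3$-matrices is semistable, although all its linear combinations are singular.

We start instead from the formulas of Cauchy and Littlewood, and we use the theorem of Knutson and Tao, \cite{KT1}, as an input. They turn a semi-invariant into a collection of Hermitian matrices with integer eigenvalues, which add up to zero at every vertex. The spectra at the two ends of an arrow agree, and an alternating form makes its eigenvalues come in equal pairs. A semi-invariant of weight $N\sigma$ gives such a collection for $\sigma$ with rational eigenvalues, and we have to bound their denominators.

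The main step is to choose a collection that is extremal for the sum of squares of the eigenvalues. At each vertex we split the matrices into irreducible blocks. Within a block, small variations of the eigenvalues are restricted by a single equation, on the trace. By convexity, these equations must determine the non-zero eigenvalues of an extremal collection uniquely. Their matrix is the incidence matrix of a signed graph, and this forces the eigenvalues to be half-integers.

The argument gives more than the above implication. It allows arbitrary irreducible representations of the general linear groups in place of characters, and it determines the convex hull of the multidegrees of the semi-invariants of weight $2\sigma$. We also list all possibilities for the set of $N$ with $\SI_{N\sigma}\not=0$, and we obtain a polynomial time test for the existence of semistable points.

The closest earlier work is that of Sam, \cite{Sa}. He used particular symmetric quivers with relations, which encode isotropic flags, to obtain the factor $2$ for tensor products of orthogonal and symplectic groups, extending \cite{KM,BK}. We deal with arbitrary quivers but without relations, so neither theorem contains the other. Generators of semi-invariants were studied in \cite{LZ,Ar,Sa}. The Newell--Littlewood numbers correspond to one quiver, a triangle, for which Min proved a sharper statement conjectured in \cite{GOY}, see \cite{Mi}. The idea that an extremal real solution has a rigid graph, and therefore small denominators, goes back to the largest lifts of honeycombs in \cite{KT1}; in \cite{Mi} it is applied on a M\"obius strip. Our graph is built from invariant subspaces rather than from honeycombs, and for this reason we need no hypothesis on the quiver.

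\section{Quadratic representations of classical groups}
\label{SecQR}
We fix a finite set $X$, whose elements are called vertices, and a complex vector space $V_x$ of dimension $n_x\geqslant 1$ for each $x\in X$. We put $V_x^+=V_x$ and $V_x^-=V_x^*$. The letter $G$ stands for a product
$$
G=\prod_{x\in X}G_x,\qquad G_x\in\{GL(V_x),\ O(V_x),\ Sp(V_x)\}.
$$
\begin{definition}
A quadratic representation of $G$ is a finite direct sum $W=\bigoplus_{e\in E}W_e$, where every $W_e$ is one of
$$
V_x^s\tp V_y^t,\qquad S^2V_x^s,\qquad \Lambda^2V_x^s,\qquad\quad x,y\in X,\quad s,t\in\{+,-\}.
$$
\end{definition}
\noindent
Summands may be repeated, and $x=y$ is allowed. The symmetric algebra $S(W)=\bigotimes_{e\in E} S(W_e)$ is graded by $\Z_+^E$, where $\Z_+=\{0,1,2,\ldots\}$.

For a weakly decreasing vector $\la\in\Z^{n}$, let $V_\la$ be the irreducible rational $GL(n)$-module of highest weight $\la$. Fix a finite set $J$ together with a map $j\mapsto x(j)$ to $X$. Given a family $\nu=(\nu_j)_{j\in J}$ of weakly decreasing vectors $\nu_j\in\Z^{n_{x(j)}}$, we let $G$ act on $V_{\nu_j}$ through $G_{x(j)}\subset GL(V_{x(j)})$. We are interested in the space
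$$
M(\nu)=\Bigl(S(W)\tp\bigotimes_{j\in J}V_{\nu_j}\Bigr)^G
$$
and in the set $D(\nu)\subset\Z_+^E$ of degrees of its non-zero homogeneous components.

Suppose that all $G_x$ are general linear and all $W_e$ have the form $V_x^+\tp V_y^-$. Then $S(W)$ is the ring of polynomial functions on the representation space of a quiver. We call this the {\em ordinary case}.

A symmetric quiver is a finite quiver with an involution $\tau$ of its vertices and arrows that reverses the direction of the arrows, \cite{DW2}. As in \cite{Sh}, we attach a sign to each $\tau$-fixed vertex and to each $\tau$-fixed arrow. In a self-dual representation one has $V_{\tau x}=V_x^*$. For a fixed vertex, this identification comes from a non-degenerate form, which is symmetric or alternating according to the sign. If $\tau a\not=a$, the map on $\tau a$ is adjoint to the map on $a$. A fixed arrow $x\to\tau x$ carries a symmetric or alternating form on $V_x$, again according to the sign.

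Let $X$ and $E$ be sets of representatives of the $\tau$-orbits of vertices and arrows; vertices of dimension zero may be discarded. The self-dual representations of a given dimension form a vector space $R$, acted upon by a group $G$ as above. Its dual $W=R^*$ is quadratic, and $\C[R]=S(W)$. Take for $J$ the set of vertices with $G_x=GL(V_x)$. For $\sigma\in\Z^J$ put $\nu_x=(-\sigma_x,\ldots,-\sigma_x)$. Then
\begin{equation}
M(\nu)\simeq\SI_\sigma=\Bigl\{f\in\C[R]\>:\>g\cdot f=\prod_{x\in J}(\det g_x)^{\sigma_x}f\ \mbox{ for all }g\in G\Bigr\}.
\label{SI}
\end{equation}

\section{Tensor invariants and Hermitian matrices}
We need two known results. The first is classical, see e.g. \cite{GW}, Chapters 5 and 12. In it, $S_\la$ is the Schur functor of a partition $\la$, and $|\la|$ is the sum of the entries of $\la$.
\begin{thm}
\label{classical}
i) Let $U$, $U'$ be finite dimensional vector spaces. Then
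$$
S^d(U\tp U')=\bigoplus_{|\la|=d}S_\la U\tp S_\la U' .
$$
The modules $S^d(S^2U)$ and $S^d(\Lambda^2U)$ are the sums of $S_\la U$ over the partitions of $2d$ with, respectively, all rows even and all columns even.

ii) The $GL(n)$-module $V_\la$ has a non-zero $O(n)$-invariant if and only if all $\la_i$ are even. For even $n$, it has a non-zero $Sp(n)$-invariant if and only if $\la_{2i-1}=\la_{2i}$ for all $i$.
\end{thm}

By the spectrum of a Hermitian matrix we mean the list of its eigenvalues in weakly decreasing order. The second result is due to Klyachko, \cite{Kl}, and to Knutson and Tao, \cite{KT1}; see \cite{Fu} for an arbitrary number of factors.
\begin{thm}
\label{Horn}
The $r$-tuples of spectra of Hermitian $n\times n$-matrices $H_1,\ldots,H_r$ with $H_1+\ldots+H_r=0$ form a rational convex polyhedral cone. A tuple $(\la^1,\ldots,\la^r)$ of weakly decreasing integer vectors belongs to this cone if and only if $V_{\la^1}\tp\ldots\tp V_{\la^r}$ has a non-zero $GL(n)$-invariant.
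\end{thm}
\noindent
If $H$ has integer spectrum $\la$, then the spectrum of $-H$ is the highest weight of $V_\la^*$. Thus a dual module enters this criterion with a minus sign.

The next lemma is an instance of a standard fact: a moment map is a submersion wherever the stabilizer is finite.
\begin{lemma}
\label{open}
Let $H_1,\ldots,H_r$ be Hermitian operators on $\C^m$ with zero sum and with no common invariant subspace other than $0$ and $\C^m$. Suppose that Hermitian operators $H_i'$ are sufficiently close to $H_i$ and satisfy $\sum_i\Tr H_i'=0$. Then there are unitary operators $u_i$ such that $\sum_iu_iH_i'u_i^{-1}=0$.
\end{lemma}
\begin{proof}
Consider $F(u,H')=\sum_iu_iH_i'u_i^{-1}$, where $u\in U(m)^r$ and $H'$ runs over the vector space of tuples with zero total trace. This is a smooth map to the space of traceless Hermitian operators, and $F(1,H)=0$. Its derivative in $u$ at $(1,H)$ sends a tuple of skew-Hermitian operators $\xi_i$ to $\sum_i[\xi_i,H_i]$.

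Let a traceless Hermitian operator $C$ be orthogonal to the image of this derivative. Then $\Tr(\xi[H_i,C])=\Tr(C[\xi,H_i])=0$ for all $i$ and all skew-Hermitian $\xi$. Since $[H_i,C]$ is itself skew-Hermitian, it vanishes. The eigenspaces of $C$ are therefore invariant under all $H_i$, so $C$ is scalar and hence zero. The derivative is surjective, and the implicit function theorem completes the proof.
\end{proof}

\section{Auxiliary polyhedron $\Lc(\nu)$}
In this section we describe $D(\nu)$ through lattice points of a polyhedron. To keep track of the tensor factors that meet at a vertex, we introduce a finite set of {\em ports}. Each port $p$ is placed at a vertex $x(p)$ and has a sign $s(p)=\pm1$.
\begin{itemize}
\item A summand $W_e=V_x^s\tp V_y^t$ has two ports: one at $x$ of sign $s$, and one at $y$ of sign $t$.
\item A summand $W_e=S^2V_x^s$ has one {\em symmetric} port, and a summand $W_e=\Lambda^2V_x^s$ has one {\em alternating} port. It is placed at $x$ and has sign $s$.
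\item A factor $G_x=O(V_x)$ has one symmetric port, and a factor $G_x=Sp(V_x)$ has one alternating port. It is placed at $x$ and has sign $+1$.
\item An index $j\in J$ has one {\em fixed} port, placed at $x(j)$, of sign $+1$.
\end{itemize}

\begin{definition}
\label{labelling}
A labelling of weight $\nu$ is a family $\la=(\la_p)$ of weakly decreasing vectors $\la_p\in\R^{n_{x(p)}}$, one for each port, such that
\begin{itemize}
\item[a)] $\la_p=\nu_j$ at the fixed port of $j\in J$;
\item[b)] the entries of $\la_p$ are non-negative at the ports of all summands $W_e$;
\item[c)] the two ports of a summand $V_x^s\tp V_y^t$ have the same non-zero entries, counted with multiplicity;
\item[d)] at an alternating port, every non-zero entry has even multiplicity;
\item[e)] there are Hermitian matrices $H_p$ of spectrum $\la_p$ satisfying
\begin{equation}
\sum_{p\,:\,x(p)=x}s(p)H_p=0\qquad\mbox{for all }x\in X.
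\label{balance}
\end{equation}
\end{itemize}
A labelling is called admissible if all its entries are integers and the entries at the symmetric ports are even.
\end{definition}
\noindent
We denote by $\Lc(\nu)$ the set of labellings of weight $\nu$. The degree $d(\la)\in\R^E$ of a labelling has the coordinates $d_e=|\la_p|$ if $W_e$ has two ports and $d_e=\frac12|\la_p|$ if it has one. Here $p$ is a port of $W_e$.

\begin{propn}
\label{degrees}
The set $D(\nu)$ consists of the degrees of the admissible labellings of weight $\nu$.
\end{propn}
\begin{proof}
Fix $d\in\Z_+^E$ and apply Theorem \ref{classical} i) to every $S^{d_e}(W_e)$. The component of degree $d$ in $S(W)\tp\bigotimes_jV_{\nu_j}$ splits into a direct sum. Its terms are indexed by the ways to put partitions at the ports of the $W_e$, of the sizes prescribed by $d$, with at most $n_{x(p)}$ parts, subject to c) and d), and with even parts at the symmetric ports. Each term is an outer tensor product $\bigotimes_xZ_x$. Here $Z_x$ is the product of the modules $V_{\la_p}$ or $V_{\la_p}^*$, according to $s(p)$, over all ports at $x$ other than the port of $G_x$. The term has a non-zero $G$-invariant if and only if $Z_x^{G_x}\not=0$ for all $x$.

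If $G_x=GL(V_x)$, this is equivalent to (\ref{balance}) at $x$, by Theorem \ref{Horn}. Suppose that $G_x$ is orthogonal or symplectic. Then $Z_x^{G_x}\not=0$ means that $Z_x$ has an irreducible $GL(V_x)$-constituent from the corresponding list in Theorem \ref{classical} ii). Both lists are stable under duality. Hence the condition is that $Z_x\tp V_\mu$ has a non-zero $GL(V_x)$-invariant for some $\mu$ from that list. These $\mu$ are exactly the vectors that an admissible labelling may have at the port of $G_x$. Now Theorem \ref{Horn} again gives (\ref{balance}).
\end{proof}

Observe that, in the presence of b), conditions c) and d) are linear. The first says that two vectors agree after padding with zeros. The second says that the entries in positions $2i-1$ and $2i$ are equal, and that the last entry is zero when $n_{x(p)}$ is odd. By Theorem \ref{Horn}, conditions b)--e) thus define a rational polyhedral cone, and $\Lc(\nu)$ is its section by the affine subspace a). Consequently, $\Lc(\nu)$ is a rational polyhedron, and
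\begin{equation}
\Lc(N\nu)=N\Lc(\nu)\quad\mbox{for }N\geqslant1,\qquad \Lc(\nu)+\Lc(\nu')\subset\Lc(\nu+\nu').
\label{linear}
\end{equation}
If $\Lc(\nu)$ is not empty, its recession cone is $\Lc(0)$. Put
$$
P(\nu)=d\bigl(\Lc(\nu)\bigr)\subset\R^E .
$$
\begin{lemma}
\label{compact}
Suppose that $\Lc(\nu)$ is not empty. Then the polyhedron $P(\nu)$ has an extreme point, and it is the sum of $P(0)$ and the convex hull of its extreme points. The fibers of the map $d\colon\Lc(\nu)\to P(\nu)$ are compact.
\end{lemma}
\begin{proof}
As a linear image of $\Lc(\nu)$, the set $P(\nu)$ is a polyhedron with recession cone $P(0)$. By b), it lies in the non-negative orthant and contains no line. This gives the first assertion.

A fiber of $d$ is closed. On it, the vectors $\la_p$ are bounded at the ports of the $W_e$, by b), and constant at the fixed ports. At each vertex there is at most one other port, and its matrix is bounded by (\ref{balance}).
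\end{proof}

\section{Extremal labellings}
Let $\|\la\|^2$ be the sum of squares of all entries of a labelling $\la$.
\begin{definition}
A labelling $\la\in\Lc(\nu)$ is called extremal if $d(\la)$ is an extreme point of $P(\nu)$, and $\|\la\|^2$ is maximal among the labellings of weight $\nu$ and degree $d(\la)$.
\end{definition}
\noindent
By Lemma \ref{compact}, every extreme point of $P(\nu)$ is the degree of an extremal labelling. Our goal is to show that extremal labellings become admissible after doubling.

\subsection{Signed incidence matrices}
The following property is well known in the theory of matchings and bidirected graphs, see \cite{EJ,AK}. We include the proof, since we must also know which coordinates are integers. Denote by $(e_B)$ the standard basis of the space of columns.
\begin{lemma}
\label{signed}
Let $A$ be a matrix with linearly independent columns, each of the form $\pm e_B$ or $\pm e_B\pm e_{B'}$, where $B=B'$ is allowed. Let $z$ be a real vector such that $Az$ is integral. Then $2z$ is integral, and $z_\ell\in\Z$ for every column $\ell$ of the form $\pm e_B$. If all columns of $A$ have zero sum of entries, then $z$ is integral.
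\end{lemma}
\begin{proof}
Form a graph on the set of rows, with an edge joining $B\not=B'$ for every column $\pm e_B\pm e_{B'}$. Each column is supported in one connected component, so we may assume that the graph is connected. Let it have $m$ nodes, and choose a spanning tree. Moving along the tree from a root, we multiply the rows by $\pm1$ so that the $m-1$ columns of the tree take the form $e_B-e_{B'}$. This changes neither the hypotheses of the first assertion nor $z$. The columns of the tree are now a basis of the lattice of integer vectors with zero sum. If there are no other columns, $z$ is integral.

Otherwise, by independence, there is exactly one further column $a$, with index $\ell$, and the sum of its entries is not zero. That sum is $\pm1$ if $a=\pm e_B$, and $\pm2$ in the remaining cases. Adding up the entries of $Az$, we find $z_\ell\in\Z$ or $z_\ell\in\frac12\Z$, respectively. The vector $Az-z_\ell a$ has zero sum and lies in $\frac12\Z^m$. Hence its coordinates with respect to the columns of the tree lie in $\frac12\Z$.

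If all columns have zero sum from the start, no change of signs is needed, and the further column cannot exist.
\end{proof}

\subsection{The trace equations}
Let $\la\in\Lc(\nu)$, and choose matrices $H_p$ satisfying (\ref{balance}). For each vertex $x$, decompose $\C^{n_x}$ into an orthogonal sum of minimal non-zero subspaces invariant under all $H_p$ with $x(p)=x$. This is possible because the matrices are Hermitian. We call these subspaces, for all $x$ together, the {\em blocks}. For every port $p$, choose an orthonormal eigenbasis of $H_p$ in which each vector lies in a block. Vectors chosen for different ports are regarded as different.

We say that a chosen eigenvector is {\em movable} if its port is not fixed and its eigenvalue is not zero. We divide the movable vectors into groups of one or two, called {\em links}, as follows.
\begin{itemize}
\item For a summand with two ports, match the movable vectors of one port with those of the other, so that matched vectors have equal eigenvalues. This can be done by c).
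\item At an alternating port, split the movable vectors into pairs with equal eigenvalues. This can be done by d).
\item At a symmetric port, each movable vector is a link by itself.
\end{itemize}
The choice of pairs is otherwise arbitrary and need not respect the blocks. Let $z_\ell\not=0$ be the eigenvalue of a link $\ell$. Define a matrix $A$, with rows indexed by the blocks and columns indexed by the links, by
$$
A_{B\ell}=\sum_{v\in\ell,\ v\in B}s(p_v),
$$
where $p_v$ is the port of the vector $v$. The columns of $A$ have the form $\pm e_B$ for the links at the symmetric ports, and $\pm e_B\pm e_{B'}$ for the others.

Restrict (\ref{balance}) to a block $B$ and take the trace. This gives
\begin{equation}
\sum_\ell A_{B\ell}z_\ell+b_B=0,
\label{trace}
\end{equation}
where $b_B$ is the sum of the eigenvalues on $B$ of the matrices at the fixed ports. These eigenvalues are entries of the vectors $\nu_j$, so $b_B$ is an integer.

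\begin{lemma}
\label{independent}
If $\la$ is extremal, the columns of $A$ are linearly independent.
\end{lemma}
\begin{proof}
Suppose that $A\dt=0$ for a real vector $\dt\not=0$. For real $\ve$, let $H_p(\ve)$ be the Hermitian matrix that has the same eigenbasis as $H_p$, the eigenvalue $z_\ell+\ve\dt_\ell$ on the vectors of each link $\ell$, and the old eigenvalues on the vectors that are not movable. Let $\la_p(\ve)$ be its spectrum. We claim that $\la(\ve)\in\Lc(\nu)$ for all sufficiently small $\ve$, of either sign.

Condition a) holds because the fixed ports are untouched. Condition b) holds because only non-zero eigenvalues move. Conditions c) and d) hold because the two vectors of a link keep equal eigenvalues. It remains to check e). Let $B$ be a block at a vertex $x$. The operators $s(p)H_p|_B$ with $x(p)=x$ have zero sum and no common invariant subspace other than $0$ and $B$. The operators $s(p)H_p(\ve)|_B$ are close to them, and their total trace is $\ve(A\dt)_B=0$. By Lemma \ref{open}, some unitary conjugates of these operators have zero sum. Taking the direct sum over the blocks at $x$, we obtain matrices of spectra $\la_p(\ve)$ that satisfy (\ref{balance}). This proves the claim.

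Neither the degree nor the sum of squares depends on the order of the eigenvalues. Therefore $d\bigl(\la(\ve)\bigr)$ is an affine function of $\ve$, which takes values in $P(\nu)$ on an interval around zero. Since $d(\la)$ is an extreme point, this function is constant. On the other hand,
$$
\|\la(\ve)\|^2+\|\la(-\ve)\|^2=2\|\la\|^2+2\ve^2\sum_\ell m_\ell\dt_\ell^2>2\|\la\|^2
$$
for $\ve\not=0$, where $m_\ell\in\{1,2\}$ is the number of vectors in $\ell$. So one of $\la(\pm\ve)$ has the same degree as $\la$ and a greater sum of squares. This contradicts extremality.
\end{proof}

\begin{propn}
\label{half}
Let $\la\in\Lc(\nu)$ be extremal. Then $2\la$ is an admissible labelling of weight $2\nu$. In the ordinary case, $\la$ itself is admissible.
\end{propn}
\begin{proof}
By (\ref{trace}) and Lemma \ref{independent}, the matrix $A$ and the vector $z$ satisfy the hypotheses of Lemma \ref{signed}. Every entry of $\la$ is zero, an entry of some $\nu_j$, or one of the $z_\ell$. Hence all entries lie in $\frac12\Z$, and those at the symmetric ports lie in $\Z$. Together with (\ref{linear}), this gives the first assertion.

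In the ordinary case there are no symmetric ports, and each link joins two ports of opposite signs. The columns of $A$ have zero sum, so $z$ is integral.
\end{proof}

\begin{remark}\rm
Let $G=GL(3)$, $W=(\Lambda^2\C^3)^{\oplus3}$ and $\nu=(-1,-1,-1)$. Equation (\ref{balance}) is solved by
$$
\diag(0,\tfrac12,\tfrac12)+\diag(\tfrac12,0,\tfrac12)+\diag(\tfrac12,\tfrac12,0)=\diag(1,1,1).
$$
The blocks are the coordinate lines, and the three links form a triangle. The doubled labelling corresponds to the determinant of three vectors in $\Lambda^2\C^3$, which has weight $\det^2$.
\end{remark}

\section{The saturation theorem}
We write $\conv D$ for the convex hull of a set $D\subset\R^E$.
\begin{thm}
\label{main}
Let $W$ be a quadratic representation of a product $G$ of general linear, orthogonal and symplectic groups, and let $\nu$ be any family of highest weights as in Section \ref{SecQR}. If $M(N\nu)\not=0$ for some $N\geqslant1$, then $M(2\nu)\not=0$. Moreover,
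$$
\tfrac1N D(N\nu)\subset P(\nu)=\tfrac12\,\conv D(2\nu)\qquad\mbox{for all }N\geqslant 1 .
$$
In the ordinary case, $P(\nu)=\conv D(\nu)$.
\end{thm}
\begin{proof}
Proposition \ref{degrees} and (\ref{linear}) give $D(N\nu)\subset NP(\nu)$. In particular, $\conv D(2\nu)\subset2P(\nu)$. For the opposite inclusion we may assume that $P(\nu)$ is not empty.

Let $v$ be an extreme point of $P(\nu)$, and let $\la$ be an extremal labelling of degree $v$. By Proposition \ref{half}, the labelling $2\la$ is admissible. The cone $\Lc(0)$ is rational polyhedral, so it is generated by finitely many admissible labellings $\mu^1,\ldots,\mu^k$. By (\ref{linear}), all sums $2\la+\sum_im_i\mu^i$ with $m_i\in\Z_+$ are admissible labellings of weight $2\nu$. Their degrees belong to $D(2\nu)$, by Proposition \ref{degrees}. Hence $\conv D(2\nu)$ contains $2v+P(0)$ for every extreme point $v$. By Lemma \ref{compact}, it contains $2P(\nu)$.

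If $M(N\nu)\not=0$, then $P(\nu)$ is not empty, and so neither is $D(2\nu)$. In the ordinary case, the same argument applies with $\la$ in place of $2\la$.
\end{proof}
It follows, for instance, that the least total degree occurring in $M(2N\nu)$ is exactly $N$ times the least total degree occurring in $M(2\nu)$. For semi-invariants, the theorem reads as follows.
\begin{corollary}
Let $R$ be the space of self-dual representations of a symmetric quiver, of any dimension vector, and let $\chi$ be a character of $G$. If $\C[R]$ contains a non-zero semi-invariant of weight $\chi^N$ for some $N\geqslant1$, then it contains one of weight $\chi^2$.
\end{corollary}
\begin{proof}
On the general linear factors, $\chi$ equals $\prod_x(\det g_x)^{\sigma_x}$ for some integers $\sigma_x$. On the other factors, $\chi^2$ is trivial. The square of the given semi-invariant therefore lies in $\SI_{2N\sigma}$. By (\ref{SI}) and Theorem \ref{main}, $\SI_{2\sigma}\not=0$.
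\end{proof}

The next statement shows that the factor $2$ is optimal, and that the odd multiples of a weight may begin arbitrarily late.
\begin{corollary}
The set $\{N\in\Z_+:M(N\nu)\not=0\}$ is equal to $\{0\}$, to $2\Z_+$, or to $2\Z_++m\Z_+$ for an odd $m\geqslant1$. All these sets occur for semi-invariants of symmetric quivers.
\end{corollary}
\begin{proof}
The set contains $0$, and it is closed under addition by Proposition \ref{degrees} and (\ref{linear}). Unless it is $\{0\}$, it contains $2$ and is determined by its least odd element, if there is one. This proves the first assertion.

The set $\{0\}$ occurs for $W=0$ and $\sigma\not=0$. For the others, take $m\geqslant1$, one-dimensional spaces $V_0,\ldots,V_m$, the group $G=GL(1)^{m+1}$, and
$$
W=\bigoplus_{i=1}^m\bigl(S^2V_i\oplus(V_0\tp V_i)\bigr),\qquad\sigma=(1,\ldots,1).
$$
This representation comes from a symmetric quiver with vertices $i$, $\tau i$ and arrows $i\to\tau i$, $0\to\tau i$, $i\to\tau0$. Monomials of weight $N\sigma$ correspond to the solutions $k_i,l_i\in\Z_+$ of
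$$
l_1+\ldots+l_m=N,\qquad 2k_i+l_i=N,\quad i=1,\ldots,m.
$$
For even $N$, take $l_1=N$ and $l_i=0$ for $i>1$. For odd $N$, all $l_i$ must be odd, so a solution exists if and only if $m$ is odd and $N\geqslant m$. We obtain $2\Z_+$ for even $m$ and $2\Z_++m\Z_+$ for odd $m$.
\end{proof}

As for the Littlewood--Richardson coefficients, \cite{KT2,DM}, saturation leads to an efficient algorithm.
\begin{corollary}
Whether $M(2\nu)\not=0$, or equivalently whether $M(N\nu)\not=0$ for some $N\geqslant1$, can be decided in time polynomial in $|E|$, $\sum_xn_x$ and the binary length of $\nu$.
\end{corollary}
\begin{proof}
By Theorem \ref{main}, both conditions mean that $\Lc(\nu)$ is not empty. Introduce the spectra of the partial sums in (\ref{balance}) as new unknowns. Since Hermitian matrices with equal spectra are conjugate, condition e) becomes a conjunction of conditions on triples of spectra, at most one for each port. A triple of spectra of size $n$ comes from matrices with zero sum if and only if it is the boundary of a real honeycomb, \cite{KT1,KT2}. The latter is a solution of an explicit system of $O(n^2)$ linear equations and inequalities with coefficients $0,\pm1$. Conditions a)--d) are linear as well. The question is thus the feasibility of a linear program of polynomial size.
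\end{proof}

The restriction to two-tensors cannot be lifted. Let $GL(n)^3$ act on $\C^n\tp\C^n\tp\C^n$. Some power $N$ of the character $(\det,\det,\det)$ occurs in the symmetric algebra, but only if $N^2\geqslant n$, see \cite{BI}. So for three-tensors there is no saturation factor independent of the dimension.

\end{document}
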